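\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Gorenstein rings as quotients by canonical ideals]{Which Gorenstein rings are quotients\\ of domains by canonical ideals?}
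\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gorenstein ring, canonical ideal, doubling, curve singularity, Frobenius algebra, Witt group, linkage}
\subjclass[2020]{Primary 13H10; Secondary 13C40, 11E81, 14H20}

\begin{abstract}
The quotient of a Cohen-Macaulay local ring $R$ by a proper canonical ideal is a Gorenstein ring, called a doubling of $R$. We study which Gorenstein rings are doublings of reduced rings or of domains. We show that every Artinian Gorenstein local ring is a doubling of a complete reduced ring, and we determine all possibilities for the number of branches and their residue fields in terms of a Witt class. If the residue field is algebraically closed, finite or a number field, one branch suffices. Over the real numbers it need not suffice. We then prove that every complete Gorenstein local ring of dimension at most two which contains a field is a doubling of an excellent domain. The same holds in any dimension if the irreducible components have Cohen-Macaulay normalizations.
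\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen-Macaulay local ring and $K$ a proper ideal of $R$ which is isomorphic to the canonical module $\omega_R$. Then $A = R/K$ is a Gorenstein ring of dimension $\dim R-1$ \cite[Proposition 3.3.18]{BH}. One says that $A$ is a \emph{doubling} of $R$. Geometrically, $A$ is an anticanonical divisor of $R$. This is one of the few constructions of Gorenstein rings that work in every codimension, and it is a basic source of links in Gorenstein liaison.

How general is this construction? Hartshorne, Sabadini and Schlesinger \cite{HSS} asked whether all arithmetically Gorenstein subschemes of a projective space are twisted anticanonical divisors on arithmetically Cohen-Macaulay subschemes. They showed that this holds for the general member of many families of codimension three; see also Boij \cite{Bo}. Positive answers are known for Artinian algebras of embedding dimension four and socle degree three \cite{MVW}, for certain connected sums \cite{A1}, and for algebras of codimension three with a binomial dual generator \cite{A2}. On the other hand, there are graded Artinian Gorenstein algebras which are not doublings inside their own polynomial ring \cite[Example 2.19]{KKR}. In the local case, Elias \cite{El} showed that sufficiently deep Gorenstein ideals of a given one-dimensional ring are canonical ideals.

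These works fix either the ambient polynomial ring or the ring $R$. If we fix only $A$, we arrive at the following problem, which has not been settled, as far as we know, even for Artinian algebras over $\mathbb C$.

\begin{problem}\label{problem}
Which complete Gorenstein local rings are doublings of a complete reduced ring? Which are doublings of an excellent domain, or of a complete domain?
\end{problem}

Some conditions of this kind are needed, since $A$ is trivially a doubling of $A[[y]]$. Moreover, if $A$ is Artinian and contains a field, then $A[[y]]$ is the completion of a local domain by a theorem of Lech \cite{Le}, and $A$ is a doubling of this domain. Note also that we cannot expect $R$ to be Gorenstein. Indeed, an Artinian $\mathbb C$-algebra of the form $R/(t)$, where $R$ is a complete reduced $\mathbb C$-algebra of dimension one, is smoothable, and there are non-smoothable Gorenstein algebras \cite{Ia}.

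Our main result shows that non-smoothability is no obstacle once $K$ is allowed to be non-principal.

\begin{theorem}\label{intro1}
Let $A$ be a complete Gorenstein local ring which contains a field or is torsion-free over $\mathbb Z$. Assume that $\dim A \le 2$ or, more generally, that the normalization of $A/\fp$ is Cohen-Macaulay for every minimal prime $\fp$ such that $A_\fp$ is not a principal ideal ring. Then $A$ is a doubling of an excellent local domain.
\end{theorem}

In particular, $A$ is a doubling of a complete reduced ring, namely the completion of this domain. Another consequence is that $A$ is the intersection of the two components of a reduced Gorenstein ring (Corollary \ref{link}).

Theorem \ref{intro1} rests on the Artinian case, where we can solve Problem \ref{problem} for complete rings $R$ in any characteristic. The normalization of a complete reduced local ring $R$ of dimension one is a product of discrete valuation rings, which we call the \emph{branches} of $R$. To an Artinian Gorenstein local ring $A$ with residue field $k$ one attaches a class $w(A)$ in the Witt group $W(k)$ (see Section 2). For a finite extension $L$ of $k$ and a $k$-linear map $s : L \to k$, let $[L,s] \in W(k)$ be the class of the form $(a,b) \mapsto s(ab)$, with the convention $[L,0]=0$.

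\begin{theorem}\label{intro2}
Let $A$ be an Artinian Gorenstein local ring which is not a field. Let $L_1,\ldots,L_r$, $r \ge 1$, be finite extensions of its residue field $k$. The following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is a doubling of a complete reduced local ring with exactly $r$ branches, whose residue fields are $L_1,\ldots,L_r$.
\item $w(A) = [L_1,s_1]+\cdots+[L_r,s_r]$ for some $k$-linear maps $s_i : L_i \to k$.
\end{enumerate}
\end{theorem}

It follows that \emph{every} Artinian Gorenstein local ring is a doubling of a complete reduced ring, and of a complete domain if $k$ is algebraically closed, finite or a number field (Corollary \ref{fields}). For $k = \mathbb R$ the least number of branches is the absolute value of the signature of $w(A)$, unless this is zero. Hence the word ``excellent'' in Theorem \ref{intro1} cannot be replaced by ``complete'' (Example \ref{real}). The implication (i)$\Rightarrow$(ii) is close to the work of Montaldi and van Straten \cite{MS}, who count the branches of a real curve by signatures of residue pairings. The main point of Theorem \ref{intro2} is the converse.

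Both theorems are proved by finding a Frobenius algebra $B$ which obviously lifts to a reduced ring, and a subalgebra $C \supseteq C^\perp$ of $B$ with $A \cong C/C^\perp$. In dimension zero, $B$ is a product of complete intersections of high order, and $C$ is built from a maximal ideal of square zero in $A$, that is, an ideal maximal among those of square zero. In higher dimension we apply this at the generic points of $A$ and then remove the denominators by rescaling.

Our rings $R$ usually have larger embedding dimension than $A$, so we obtain nothing new on the embedded question of \cite{HSS}. We also do not know whether the assumptions of Theorem \ref{intro1} can be dropped (Question \ref{q1}).

Section 2 contains the facts on Witt classes and Frobenius algebras that we need. Theorem \ref{intro2} and its consequences are proved in Section 3, and Theorem \ref{intro1} in Section 4. All rings are commutative and Noetherian, and $\ell(\cdot)$ denotes length. Our general reference is \cite{BH}.

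\section{Witt class and coisotropic subalgebras}

Let $W(k)$ be the Witt group of non-degenerate symmetric bilinear forms over a field $k$ of any characteristic. A form has class zero if it contains a subspace equal to its own orthogonal. Every class is represented by a unique anisotropic form, and anisotropic forms are diagonalizable \cite[Chapters I and III]{MH}.

Let $(S,\fn,k)$ be a local ring and $E$ the injective hull of $k$. We fix an identification $\soc E = k$. A \emph{form} over $S$ is a module $M$ of finite length with a symmetric bilinear pairing $M \times M \to E$ such that the map $M \to \Hom_S(M,E)$ is injective, and hence bijective. By Matlis duality, every submodule $U$ satisfies $U^{\perp\perp}=U$ and
\begin{equation}\label{length}
\ell(U)+\ell(U^\perp)=\ell(M).
\end{equation}
We call $U$ \emph{isotropic} if $U \subseteq U^\perp$ and \emph{Lagrangian} if $U = U^\perp$. If $U$ is isotropic, then $U^\perp/U$ is again a form. If $\fn M = 0$, the pairing takes values in $k$ and has a class $[M] \in W(k)$. We write $-M$ for $M$ with the opposite pairing.

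The following d\'evissage is well known (cf.\ \cite{QSS}). We give a proof which covers characteristic two.

\begin{lemma}\label{witt}
Let $M$ be a form over $S$.
\begin{enumerate}[\rm (i)]
\item If $U$ is a maximal isotropic submodule, then $\fn U^\perp \subseteq U$ and $U^\perp/U$ is anisotropic.
\item The class $w(M) := [U^\perp/U]$ is the same for all isotropic submodules $U$ with $\fn U^\perp \subseteq U$.
\item $w$ is additive on orthogonal sums, $w(-M) = -w(M)$, and $w(U^\perp/U) = w(M)$ for every isotropic submodule $U$.
\item If $w(M)=0$, every maximal isotropic submodule is Lagrangian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $M' = U^\perp/U$ has no non-zero isotropic submodule. If $\fn^jM' \neq 0 = \fn^{j+1}M'$ for some $j \ge 1$, then $\fn^jM'$ is isotropic because $\fn^{2j}M'=0$. Therefore, $\fn M' = 0$.

(ii) Let $U_1,U_2$ be two such submodules. In the orthogonal sum $M \oplus (-M)$, the diagonal $\Delta$ is Lagrangian and $U = U_1 \oplus U_2$ is isotropic. We have
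$$\big((\Delta \cap U^\perp)+U\big)^\perp = (\Delta+U)\cap U^\perp = (\Delta\cap U^\perp)+U.$$
Thus, $U^\perp/U$ has a Lagrangian subspace. Hence $[U_1^\perp/U_1]-[U_2^\perp/U_2]=0$.

Finally, (iii) follows from (ii), and (iv) follows from (i) because an anisotropic form of class zero is zero.
\end{proof}

If $A$ is an Artinian Gorenstein local ring, we may take $S=E=A$. After choosing a generator $\sigma_A$ of the socle, the multiplication of $A$ defines the \emph{Witt class} $w(A)$. Another choice of $\sigma_A$ scales the form by an element of $k^*$, which does not affect condition (ii) of Theorem \ref{intro2}.

\begin{lemma}\label{square}
Let $(A,\fm)$ be an Artinian Gorenstein local ring which is not a field. Let $U$ be maximal among the ideals of square zero. Then $(0:U)^2 \subseteq U$.
\end{lemma}

\begin{proof}
The isotropic submodules of $A$ are the ideals of square zero, and $U^\perp = 0:U$. Since $U+\soc A \subseteq \fm$, this ideal has square zero. Hence $\soc A \subseteq U$. By Lemma \ref{witt}(i), $\fm(0:U)^2 \subseteq U(0:U) = 0$. Therefore, $(0:U)^2 \subseteq \soc A \subseteq U$.
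\end{proof}

Now let $D$ be a Gorenstein local ring. A \emph{Frobenius algebra} over $D$ is a finite free $D$-algebra $B$ with a $D$-linear map $\lambda : B \to D$ such that the pairing $(b,b') \mapsto \lambda(bb')$ is perfect. Orthogonals in $B$ refer to this pairing.

\begin{definition}
A $D$-subalgebra $C$ of $B$ is \emph{coisotropic} if $C^\perp \subseteq C$ and $B/C$ is zero or a maximal Cohen-Macaulay $D$-module.
\end{definition}

The last condition is void if $D$ is Artinian. If $C$ is coisotropic, then $C^\perp$ is an ideal of $C$ on which $\lambda$ vanishes. The case $C^\perp = C$ occurs in the classical description of non-normal Gorenstein rings by their conductors (see e.g.\ \cite{Re}). Connected sums \cite{AAM} are examples of rings of the form $C/C^\perp$. The next result is our tool for producing doublings.

\begin{proposition}\label{lift}
Let $\Lambda$ be a Gorenstein local ring, $t$ a regular element in its maximal ideal, and $D = \Lambda/(t)$. Let $T$ be a finite free $\Lambda$-algebra such that $B = T/tT$ is a Frobenius algebra over $D$. Let $C$ be a coisotropic subalgebra of $B$ which is a local ring with $C^\perp \neq C$. Let $R$ be the preimage of $C$ in $T$. Then $R$ is a Cohen-Macaulay local ring, finite over $\Lambda$, with $R[1/t]=T[1/t]$, and $C/C^\perp$ is a doubling of $R$.
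\end{proposition}

\begin{proof}
Clearly, $R$ is finite over $\Lambda$ and contains $tT$. Every maximal ideal of $R$ contains $t$. Since $(tT)^2 \subseteq tR$, it also contains $tT$. As $R/tT = C$ is local, so is $R$. The exact sequence
$$0 \to R \to T \to B/C \to 0$$
shows that $R$ is a maximal Cohen-Macaulay $\Lambda$-module. Therefore, $R$ is a Cohen-Macaulay ring and $\omega_R \cong \Hom_\Lambda(R,\Lambda)$ \cite[Theorem 3.3.7]{BH}.

Lift $\lambda$ to a $\Lambda$-linear map $\tau : T \to \Lambda$. The pairing $\tau(xx')$ on $T$ is perfect because it is perfect modulo $t$. Since $R[1/t]=T[1/t]$, we get
$$\omega_R \cong \Omega := \{x \in T[1/t] \mid \tau(xR) \subseteq \Lambda\}.$$
If $x \in \Omega$, then $\tau(txT) \subseteq \Lambda$, which implies $tx \in T$. Hence
$$t\Omega = \{z \in T \mid \tau(zR) \subseteq t\Lambda\}.$$
This is the preimage $K$ of $C^\perp$ in $T$. So $K$ is a proper ideal of $R$ with $K \cong \omega_R$ and $R/K \cong C/C^\perp$.
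\end{proof}

\section{Doublings of curve singularities}

In this section we prove Theorem \ref{intro2}. We begin with the necessity of the condition on $w(A)$.

Let $R$ be a complete reduced local ring of dimension one, $K$ a proper canonical ideal, and $A=R/K$. Let $Q$ be the total quotient ring and $V = V_1 \times \cdots \times V_r$ the normalization of $R$. The module $E = Q/K$ is the first local cohomology module of $\omega_R$. Hence it is the injective hull of the residue field $k$. It contains $A$, and $\soc E = \soc A$. Set $\fc = K:_Q V$. This is an ideal of $V$ which lies in $K$, and $V/\fc$ has finite length.

\begin{proposition}\label{necessary}
With the above notation, the following hold.
\begin{enumerate}[\rm (i)]
\item The pairing $(a,b) \mapsto ab+K \in E$ makes $V/\fc$ a form over $R$, in which $K/\fc$ and $R/\fc$ are the orthogonals of each other.
\item If $L_i$ is the residue field of $V_i$, there are $k$-linear maps $s_i : L_i \to k$ such that $w(A) = \sum_{i=1}^r [L_i,s_i]$.
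\end{enumerate}
\end{proposition}

\begin{proof}
For $a \in V$ we have $aV \subseteq K$ if and only if $a \in \fc$, and $aK \subseteq K$ if and only if $a \in R$. This proves (i). By Lemma \ref{witt}(iii), it follows that $w(A) = w(V/\fc)$.

Let $y_i$ be a uniformizer of $V_i$. The form $V/\fc$ is an orthogonal sum of forms $V_i/(y_i^{c_i})$, in which the orthogonal of $(y_i^j)$ is $(y_i^{c_i-j})$. If $c_i$ is even, this summand has a Lagrangian submodule, and we put $s_i=0$. If $c_i = 2\nu+1$, then $(y_i^{\nu+1})$ is isotropic with orthogonal $(y_i^\nu)$. The resulting form is $L_i$ with the pairing $s_i(ab)$, where $s_i(a) = ay_i^{2\nu}+K \in \soc E = k$. Adding up, we obtain (ii).
\end{proof}

For the converse we write $A$ as a quotient of a complete intersection defined by odd powers of the variables. The exponents are taken odd because of the following fact.

\begin{lemma}\label{odd}
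Let $D = S/(x_0^{e_0},\ldots,x_n^{e_n})$, where $x_0,\ldots,x_n$ is a regular system of parameters of a regular local ring $S$ and all $e_j$ are odd. Identify $\soc D$ with $k$ by means of $\sigma = \prod_j x_j^{e_j-1}$. Let $M$ be a free $D$-module with a perfect symmetric pairing $\langle\,,\rangle : M \times M \to D$. Then $w(M)$ is the class of the reduction of this pairing modulo the maximal ideal.
\end{lemma}

\begin{proof}
For $j = 0,\ldots,n+1$ set $\sigma_j = \prod_{i<j}x_i^{e_i-1}$. Let $M_j = M/(x_0,\ldots,x_{j-1})M$, with the pairing $\sigma_j\langle\,,\rangle$. This is a form because $0:\sigma_j = (x_0,\ldots,x_{j-1})$. Let $j \le n$ and $e_j = 2\nu+1$. Since
$$0:\sigma_jx_j^{\nu+1} = (x_0,\ldots,x_{j-1},x_j^\nu),$$
the submodule $x_j^{\nu+1}M_j$ is isotropic with orthogonal $x_j^\nu M_j$. Multiplication by $x_j^\nu$ is an isometry from $M_{j+1}$ onto $x_j^\nu M_j/x_j^{\nu+1}M_j$. Hence $w(M) = w(M_{n+1})$, which is the assertion.
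\end{proof}

The next proposition is the heart of the paper. The idea of recovering an algebra with an invariant form from a maximal isotropic ideal appears in the work of Bordemann \cite{Bor}.

\begin{proposition}\label{key}
Let $D \to A$ be a surjection of Artinian Gorenstein local rings, where $A$ is not a field. Let $\iota : A \to D$ be an injective $D$-linear map, and regard $A$ as a form over $D$ by the pairing $\iota(uu')$. Let $B = B_0 \oplus B_1 \oplus B_2$ be a non-zero graded $D$-algebra which is a finite free $D$-module. Let $s : B_2 \to D$ be a surjective $D$-linear map such that the pairings $s(bb')$ on $B_0 \times B_2$ and on $B_1 \times B_1$ are perfect. Assume that $w(A) = w(B_1)$.

Then $B$ has a structure of Frobenius algebra over $D$ and a local coisotropic subalgebra $C$ such that $C/C^\perp \cong A$ as $D$-algebras.
\end{proposition}

\begin{proof}
Choose a $D$-linear map $\varepsilon : B_0 \to D$ with $\varepsilon(1)=1$, and define
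$$\lambda(b_0+b_1+b_2) = \iota(1)\varepsilon(b_0)+s(b_2).$$
Let $b \neq 0$ and let $b_j$ be its non-zero component of least degree. There is $b' \in B_{2-j}$ with $s(b_jb') \neq 0$. Then $bb' = b_jb' \in B_2$, so $\lambda(bb') \neq 0$. Hence $(B,\lambda)$ is a Frobenius algebra.

Let $U$ be an ideal of $A$ as in Lemma \ref{square}. Let $N$ be a maximal isotropic submodule of $A \oplus (-B_1)$ containing $U \oplus 0$. By Lemma \ref{witt}(iv), $N$ is Lagrangian. Hence
\begin{equation}\label{half}
2\ell(N) = \ell(A)+\ell(B_1).
\end{equation}
Let $(u,p), (u',p') \in N$. Since both elements are orthogonal to $U \oplus 0$, we have $u,u' \in 0:U$. Thus, $uu' \in U$ by Lemma \ref{square}. They are also orthogonal to each other. So we obtain
\begin{equation}\label{product}
(uu',0) \in N \quad\text{and}\quad s(pp') = \iota(uu').
\end{equation}

Now set
$$C_+ = \{p+z \in B_1 \oplus B_2 \mid s(z) = \iota(u) \text{ for some } u \in A \text{ with } (u,p) \in N\}$$
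and $C = D\cdot 1 \oplus C_+$. The element $u$ is determined by $z$. Hence we can define a surjective $D$-linear map
$$\theta : C \to A, \qquad \theta(a+p+z) = \bar a+u,$$
where $\bar a$ is the image of $a \in D$ in $A$. The product of two elements $p+z$ and $p'+z'$ of $C_+$ is $pp' \in B_2$. By \eqref{product}, it lies in $C_+$ and $\theta(pp') = uu'$. Therefore, $C$ is a subalgebra and $\theta$ is a homomorphism of algebras. As $C_+$ is nilpotent, $C$ is local.

On $C$ we have $\lambda = \iota\circ\theta$. From this it follows that $\ker\theta \subseteq C^\perp$. To get equality we compare lengths. The map $p+z \mapsto (u,p)$ from $C_+$ to $N$ is surjective with kernel $\ker s$. Hence
$$\ell(C) = \ell(D)+\ell(N)+\ell(\ker s) = \ell(N)+\ell(B_2).$$
Since $\ell(B_0)=\ell(B_2)$, formula \eqref{half} gives $2\ell(C) = \ell(A)+\ell(B)$. By \eqref{length},
$$\ell(C^\perp) = \ell(B)-\ell(C) = \ell(C)-\ell(A) = \ell(\ker\theta).$$
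Thus, $C^\perp = \ker\theta$, and the conclusion follows.
\end{proof}

Together with Proposition \ref{necessary}, the following result proves Theorem \ref{intro2}.

\begin{theorem}\label{artin}
Let $(A,\fm,k)$ be an Artinian Gorenstein local ring which is not a field. Assume that $w(A) = \sum_{i=1}^r[L_i,s_i]$, $r \ge 1$. Then $A$ is a doubling of a complete reduced local ring $R$ with exactly $r$ branches, whose residue fields are $L_1,\ldots,L_r$. If $A$ has a given coefficient field, we can choose $R$ and the map $R \to A$ over this field.
\end{theorem}

\begin{proof}
Let $\Gamma = \{i \mid s_i \neq 0\}$. For $i \notin \Gamma$ we replace $s_i$ by an arbitrary non-zero linear map. Then all $s_i$ are non-zero and $w(A) = \sum_{i\in\Gamma}[L_i,s_i]$. Set $c_i = 3$ for $i \in \Gamma$ and $c_i = 2$ for $i \notin \Gamma$.

There is a complete discrete valuation ring $O$ with uniformizer $x_0$ and a local homomorphism $O \to A$ which induces an isomorphism of the residue fields. Indeed, we take $O = k[[x_0]]$ with $x_0 \mapsto 0$ if $A$ has a coefficient field, and a Cohen ring of $k$ otherwise. Let $a_1,\ldots,a_n$ generate $\fm$. Choose distinct primes $e_0,\ldots,e_n > 3$ with $\fm^{e_j}=0$. Put $t = x_0^{e_0}$ and
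$$\Lambda = O[x_1,\ldots,x_n]/(x_1^{e_1}-t,\ldots,x_n^{e_n}-t).$$
Then $\Lambda$ is a complete Gorenstein local ring of dimension one, $t$ is a regular element, and $D = \Lambda/(t)$ is a ring as in Lemma \ref{odd}. Sending $x_j$ to $a_j$ gives a surjection $D \to A$. Since $\Hom_D(A,D) \cong A$, there is an injective $D$-linear map $\iota : A \to D$. After multiplying $\iota$ by a unit, we may assume that $\iota(\sigma_A) = \sigma$. Then the form $\iota(uu')$ has class $w(A)$.

Write $L_i$ as a tower of simple extensions of $k$ and lift the minimal polynomials. In this way we get a finite free $O$-algebra $O_i$ which is a discrete valuation ring with uniformizer $x_0$ and residue field $L_i$. Set
$$T_i = (\Lambda \otimes_O O_i)[y]/(y^{c_i}-t), \qquad T = T_1\times\cdots\times T_r.$$

We claim that $T_i$ is a domain whose normalization has residue field $L_i$. Let $Q_i$ be the fraction field of $O_i$. The ring $T_i$ is free over $O_i$ of rank $\delta = c_ie_1\cdots e_n$. Let $Q_i'$ be a residue field of $T_i \otimes_{O_i} Q_i$, and extend the valuation $v$ of $Q_i$ with $v(x_0)=1$ to $Q_i'$. Then $v(x_j) = e_0/e_j$ and $v(y) = e_0/c_i$. Since $c_i,e_0,\ldots,e_n$ are pairwise coprime, the ramification index of $Q_i'$ over $Q_i$ is divisible by $\delta$. On the other hand, $[Q_i':Q_i] \le \delta$. Hence $T_i \otimes_{O_i} Q_i = Q_i'$ is a totally ramified field extension of $Q_i$, which proves the claim.

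Put $D_i = D \otimes_O O_i$. Then
$$B := T/tT = \prod_{i=1}^r D_i[y]/(y^{c_i}).$$
We grade $B$ by giving $y$ degree $1$ in the factors with $i \in \Gamma$ and degree $2$ in the other factors. Thus,
$$B_0 = \bigoplus_{i=1}^r D_i, \qquad B_1 = \bigoplus_{i\in\Gamma}D_iy, \qquad B_2 = \bigoplus_{i=1}^r D_iy^{c_i-1}.$$
Lift $s_i$ to a $D$-linear map $D_i \to D$, again denoted by $s_i$. By Nakayama's lemma, $s_i$ is surjective and the pairing $s_i(ab)$ on $D_i$ is perfect. Define $s : B_2 \to D$ by $s\big((b_iy^{c_i-1})_i\big) = \sum_i s_i(b_i)$. The pairings $s(bb')$ on $B_0\times B_2$ and $B_1 \times B_1$ are perfect. By Lemma \ref{odd},
$$w(B_1) = \sum_{i\in\Gamma}[L_i,s_i] = w(A).$$

Now we can apply Proposition \ref{key} and then Proposition \ref{lift}. We find that $A$ is a doubling of a local ring $R \subseteq T$ which is finite over $\Lambda$ and satisfies $R[1/t] = T[1/t]$. Hence $R$ is complete and reduced, and it has the same normalization as $T$. The last assertion holds because all maps in the construction are $O$-linear.
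\end{proof}

\begin{corollary}\label{fields}
Let $A$ be an Artinian Gorenstein local ring with residue field $k$.
\begin{enumerate}[\rm (i)]
\item $A$ is a doubling of a complete reduced local ring all of whose branches have residue field $k$.
\item $A$ is a doubling of a complete domain if and only if $w(A) = [L,s]$ for some finite extension $L$ of $k$ and some linear map $s : L \to k$.
\item If $k$ is algebraically closed, finite or a number field, then $A$ is a doubling of a complete domain.
\item If $k = \mathbb R$ and $w(A)$ has signature $\mu$, the least number of branches of a complete reduced ring of which $A$ is a doubling is $\max\{1,|\mu|\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A = k$, it is a doubling of $k[[y]]$ and $w(A)$ has rank one, so all assertions hold. Otherwise we use Theorem \ref{intro2}. Assertion (ii) is the case $r=1$, and (i) holds because every Witt class is a sum of classes of rank one.

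For (iii), let $M$ be the anisotropic representative of $w(A)$. If $\dim M \le 1$, we can take $L=k$. This covers algebraically closed fields and finite fields of characteristic two. Over a finite field of odd characteristic there is, up to isometry, only one anisotropic form of dimension greater than one, and it is a plane. Let $L$ be the quadratic extension of $k$, and choose $s$ so that its kernel is spanned by a non-square of $L$. Every element of $k$ is a square in $L$. Hence $\ker s$ contains no non-zero square, and $s(ab)$ is this anisotropic plane. Over a number field, every non-degenerate form of positive dimension is isometric to $\operatorname{Tr}_{L/k}(cab)$ for some finite field extension $L$ and some $c \in L$, by a theorem of Scharlau \cite{Sc} and Waterhouse \cite{Wa}.

For (iv), note that $W(\mathbb R) \cong \mathbb Z$ by the signature. The classes $[\mathbb R,s]$ are $0$ and $\pm 1$, while $[\mathbb C,s]=0$ for all $s$.
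\end{proof}

\begin{example}\label{real}
Let $n \ge 2$ and
$$A = \mathbb R[x_1,\ldots,x_n]/(x_ix_j,\ x_i^2-x_j^2 \mid i<j).$$
The socle $(x_1^2)$ is isotropic with orthogonal $\fm$, and the induced form on $\fm/\fm^2$ is positive definite of rank $n$. Therefore, every complete reduced ring of which $A$ is a doubling has at least $n$ branches. In particular, $A$ is not a doubling of a complete domain.
\end{example}

\section{Doublings in higher dimension}

Throughout this section, $D$ is a regular local ring with fraction field $F$. An \emph{order} in a Frobenius algebra $(\cB,\lambda)$ over $F$ is a $D$-subalgebra $B$ with $B \otimes_D F = \cB$ such that $\lambda(B) \subseteq D$ and $(B,\lambda)$ is a Frobenius algebra over $D$. If $\cC$ is a coisotropic subalgebra of $\cB$, then $\cC/\cC^\perp$ is a Frobenius algebra over $F$ with the map induced by $\lambda$.

\begin{definition}
Let $B$ be an order in $\cB$ and $A$ an order in $\cC/\cC^\perp$. Put $C = B \cap \cC$. We say that $B$ \emph{lies over} $A$ if $B/C$ is a free $D$-module and the image of $C$ in $\cC/\cC^\perp$ is $A$.
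\end{definition}

In this case, the orthogonal of $C$ in $B$ is $B \cap \cC^\perp$. Hence $C$ is coisotropic and $C/C^\perp \cong A$.

This relation is transitive in the following sense. Let $\cC \subseteq \cC'$ be coisotropic subalgebras of $\cB$. Then $\cC/\cC'^\perp$ is coisotropic in $\cC'/\cC'^\perp$, with orthogonal $\cC^\perp/\cC'^\perp$. If $B$ lies over an order $A'$ in $\cC'/\cC'^\perp$ and $A'$ lies over an order $A$ in $\cC/\cC^\perp$, then $B$ lies over $A$. Indeed, $B\cap\cC$ is the preimage of $A' \cap (\cC/\cC'^\perp)$ under the surjection $B \cap \cC' \to A'$. So it maps onto $A$, and $(B\cap\cC')/(B\cap\cC)$ is free.

The following lemma allows us to pass from $F$ to $D$. The decomposition of $\cB$ in its proof is the one used for double extensions of quadratic Lie algebras by Medina and Revoy \cite{MR}.

\begin{lemma}\label{order}
Let $\cC$ be a coisotropic subalgebra of a Frobenius algebra $\cB$ over $F$ such that $\cP = \cC^\perp$ has square zero. Let $A \neq 0$ be an order in $\cC/\cP$. Assume that the $\cC/\cP$-module $\cP$ contains an $A$-submodule $P$ which is finite and free over $D$ and spans $\cP$ over $F$. Then there is an order $B$ in $\cB$ which lies over $A$.
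\end{lemma}

\begin{proof}
Choose a basis $1,a_2,\ldots,a_n$ of $A$ over $D$ and lift it to $\cC$. This defines a $D$-linear section $\varphi : A \to \cC$ with $\varphi(1)=1$. Since $\lambda(\cP)=0$, the map $\varphi$ preserves the pairing. Hence the orthogonal $\varphi(A)^\perp$ in $\cB$ is a non-degenerate subspace, and it contains $\cP$. Let $p_1,\ldots,p_m$ be a basis of $P$ over $D$. There are $q_1,\ldots,q_m \in \varphi(A)^\perp$ with $\lambda(p_iq_j) = \delta_{ij}$.

For a non-zero element $f \in D$, let $B$ be the $D$-module generated by the elements
\begin{equation}\label{basis}
\varphi(1),\varphi(a_2),\ldots,\varphi(a_n),\quad f^{-1}p_1,\ldots,f^{-1}p_m,\quad fq_1,\ldots,fq_m.
\end{equation}
We choose $f$ as a common denominator of the finitely many values $\lambda(bb'b'')$, where $b,b',b''$ run through the elements \eqref{basis} taken with $f=1$. Note that the $\lambda(q_iq_j)$ are among these values. The Gram matrix of \eqref{basis} is
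$$\begin{pmatrix} G & 0 & 0\\ 0 & 0 & I\\ 0 & I & f^2H\end{pmatrix},$$
where $G$ is the Gram matrix of $A$ and $H = (\lambda(q_iq_j))$. It is invertible over $D$. As $\dim_F\cB = n+2m$, it follows that \eqref{basis} is a basis of $\cB$ and
$$B = \{b \in \cB \mid \lambda(bB) \subseteq D\}.$$
Therefore, to prove that $B$ is an order, it suffices to show that $\lambda(bb'b'') \in D$ for any three elements $b,b',b''$ of \eqref{basis}.

Suppose that $\alpha$ of the three are of the form $f^{-1}p_i$ and $\beta$ are of the form $fq_j$. If $\beta > \alpha$, the assertion holds by the choice of $f$. If $\alpha=\beta=0$, it holds because $A$ is an order. If $\alpha>0$ and $\beta=0$, the product lies in $\cP$, so its value is zero. If $\alpha = 2$ and $\beta=1$, the product is zero because $\cP^2=0$. If $\alpha=\beta=1$, the factors $f^{-1}$ and $f$ cancel, and $\lambda(\varphi(a)p_iq_j) \in D$ because $\varphi(a)p_i \in P$ for $a \in A$. There are no other cases.

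Finally, $B \cap \cC = \varphi(A)\oplus f^{-1}P$. Hence $B$ lies over $A$.
\end{proof}

Next we restate the result of Section 3 in the form needed at the generic points.

\begin{lemma}\label{generic}
Let $\cA$ be a local Frobenius algebra over $F$ whose residue field $L$ is separable over $F$. There are a Frobenius algebra $\cB \cong \prod_{i=1}^r L[y]/(y^{c_i})$ over $F$ and a local coisotropic subalgebra $\cC$ such that $\cC/\cC^\perp \cong \cA$ as Frobenius algebras. If $\cA$ is a principal ideal ring, we can take $\cB=\cC=\cA$.
\end{lemma}

\begin{proof}
By separability, $\cA$ has a coefficient field $L$ containing $F$. This settles the case of a principal ideal ring. In the other case, we apply Theorem \ref{artin} with all $L_i = L$. We get $\cA = R/K$, where $R$ is a complete reduced $L$-algebra with normalization $V \cong L[[y]]^r$. Let $E$ and $\fc$ be as in Proposition \ref{necessary}, and put $\cB = V/\fc$ and $\cC = R/\fc$.

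Extend $\lambda : \cA \to F$ to an $F$-linear map $\rho : E \to F$. The map $\lambda$ does not vanish on $\soc\cA$, and $\soc\cA$ lies in every non-zero submodule of $E$. Hence $\rho$ vanishes on no non-zero submodule of $E$. Therefore, an $R$-submodule of $\cB$ has the same orthogonal for the pairings $ab+K$ and $\rho(ab+K)$. By Proposition \ref{necessary}(i), the map $b \mapsto \rho(b+K)$ makes $\cB$ a Frobenius algebra with $\cC^\perp = K/\fc$.
\end{proof}

The last ingredient is a perturbation of the multiplication table of an order.

\begin{lemma}\label{perturb}
Let $B \neq 0$ be a finite free $D$-algebra with $B \otimes_D F \cong F[x]/(g)$ for some polynomial $g$. Let $\Lambda$ be the localization of $D[t]$ at the ideal generated by $t$ and the maximal ideal of $D$. Then $B \cong T/tT$ for some finite free $\Lambda$-algebra $T$ which is a domain.
\end{lemma}

\begin{proof}
Let $n = \deg g$. Represent a basis of $B$ over $D$ by polynomials $b_1=1,b_2,\ldots,b_n$ of degree less than $n$. They form a basis of $F[x]$ over $F[g]$. Division by $g$ gives
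$$b_ib_j = \sum_{l=1}^n (c_{ijl}+c'_{ijl}\,g)\,b_l,$$
where $c'_{ijl} \in F$ and the $c_{ijl} \in D$ are the structure constants of $B$. Let $f \in D$ be a common denominator of the $c'_{ijl}$, and put $t = g/f$. Then $t$ is transcendental over $F$, and $T_0 = \bigoplus_l D[t]b_l$ is a subring of $F[x]$ with $T_0/tT_0 \cong B$. We take $T = T_0 \otimes_{D[t]}\Lambda$.
\end{proof}

We are now ready to prove the main result.

\begin{proof}[Proof of Theorem \ref{intro1}]
Since normal domains of dimension at most two are Cohen-Macaulay, the condition on the normalizations holds if $\dim A \le 2$. If $A$ is Artinian with finite residue field, the conclusion follows from Corollary \ref{fields}(iii). We exclude this case from now on.

We first choose a complete regular local subring $D$ over which $A$ is finite, such that the fraction field $\kappa(\fp)$ of $A/\fp$ is separable over $F$ for every minimal prime $\fp$. If $A$ is torsion-free over $\mathbb Z$, Cohen's structure theorem gives such a subring, and $F$ has characteristic zero. If $A$ contains a field of positive characteristic, we use the Cohen-Gabber theorem \cite{KS}. It says that a complete reduced equidimensional local ring containing such a field is finite and generically separable over $k[[z_1,\ldots,z_d]]$ for a suitable coefficient field $k$ and a suitable system of parameters $z_1,\ldots,z_d$. We apply it to $A_{\rm red}$. The coefficient field lifts to $A$ because $k$ is formally smooth over its prime field, and we lift the parameters arbitrarily. In all cases, $F$ is infinite.

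Since $A$ is Gorenstein, it is free over $D$ and $\Hom_D(A,D) \cong A$. Thus, $A$ is an order in the Frobenius algebra
$$\cA = A\otimes_D F = \prod_\fp A_\fp,$$
where $\fp$ runs through the minimal primes. Apply Lemma \ref{generic} to each factor to get $\cC_\fp \subseteq \cB_\fp$, with $\cC_\fp = \cB_\fp$ if $A_\fp$ is a principal ideal ring. Put $\cB = \prod\cB_\fp$ and $\cC = \prod\cC_\fp$. Then $\cC/\cC^\perp = \cA$. The ideal $\cC^\perp$ is nilpotent and $\cC_{\rm red} = \prod\kappa(\fp)$.

Let $\cJ$ be the nilradical of $\cB$, and let $\cJ^h=0$. The subalgebras $\cC_j = \cC+\cJ^j$ form a chain
$$\cB = \cC_0 \supseteq \cC_1 \supseteq \cdots \supseteq \cC_h = \cC.$$
They are coisotropic because they contain $\cC$. Set $\cA_j = \cC_j/\cC_j^\perp$. We will construct orders $A_j$ in $\cA_j$ by descending induction on $j$, such that $A_h = A$ and $A_j$ lies over $A_{j+1}$.

Assume that $A_{j+1}$ is given. The subalgebra $\cC_{j+1}/\cC_j^\perp$ of $\cA_j$ is coisotropic with orthogonal $\cP = \cC_{j+1}^\perp/\cC_j^\perp$. Let $\cJ' = \cJ \cap \cC_{j+1}$. We have $\cJ'\cC_j \subseteq \cC_{j+1}$. Taking orthogonals, we get $\cJ'\cP = 0$. Since $\cC_{j+1}^\perp \subseteq \cC^\perp \subseteq \cJ'$, it follows that $\cP^2=0$. Moreover, $\cP$ is a module over $\cC_{j+1}/\cJ' = \prod\kappa(\fp)$. So we can write
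$$\cP \cong \bigoplus_\fp \kappa(\fp)^{m_\fp},$$
where $m_\fp = 0$ if $A_\fp$ is a principal ideal ring. Let $S_\fp$ be the normalization of $A/\fp$, which is also the integral closure of $D$ in $\kappa(\fp)$. Put $P = \bigoplus_\fp S_\fp^{m_\fp}$. The ring $A_{j+1}$ is integral over $D$, so its image in $\prod\kappa(\fp)$ lies in $\prod S_\fp$. Hence $P$ is an $A_{j+1}$-submodule of $\cP$. If $m_\fp \neq 0$, then $S_\fp$ is Cohen-Macaulay by assumption, and therefore free over $D$. Now Lemma \ref{order} provides $A_j$.

By transitivity, the order $B = A_0$ in $\cB$ lies over $A$. Thus, $C = B \cap \cC$ is a coisotropic subalgebra of $B$ with $C/C^\perp \cong A$. It is a local ring because $C^\perp$ is nilpotent.

Each local factor $L[y]/(y^c)$ of $\cB$ is isomorphic to $F[x]/(\gamma^c)$, where $\gamma$ is the minimal polynomial of any primitive element of the separable extension $L$ of $F$. Since $F$ is infinite, we can choose different polynomials $\gamma$ for different factors. Then $\cB \cong F[x]/(g)$ by the Chinese remainder theorem. By Lemma \ref{perturb}, $B \cong T/tT$ for a domain $T$ which is finite and free over $\Lambda$. By Proposition \ref{lift}, $A$ is a doubling of a local subring $R$ of $T$ which is finite over $\Lambda$. Since $\Lambda$ is excellent, $R$ is an excellent domain.
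\end{proof}

The sum of two geometrically linked Cohen-Macaulay ideals of a Gorenstein ring is a Gorenstein ideal. Our results give the following converse.

\begin{corollary}\label{link}
Let $A$ be as in Theorem \ref{intro1}. There is an excellent reduced Gorenstein local ring $G$ with exactly two minimal primes $\fp_1,\fp_2$ such that $G/\fp_1$ and $G/\fp_2$ are Cohen-Macaulay and $A \cong G/(\fp_1+\fp_2)$. If $A$ is Artinian with algebraically closed residue field, we can choose $G$ complete.
\end{corollary}

\begin{proof}
Write $A = R/K$ as in Theorem \ref{intro1} or Corollary \ref{fields}(iii), and let
$$G = \{(a,b) \in R\times R \mid a-b \in K\}.$$
This is the amalgamated duplication of $R$ along $K$. It is a Gorenstein local ring because $K$ is a canonical ideal \cite{DA}. It is reduced and finite over $R$, and its minimal primes are $\fp_1 = 0 \times K$ and $\fp_2 = K \times 0$. We have $G/\fp_i \cong R$ and $G/(\fp_1+\fp_2) \cong A$.
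\end{proof}

In the proof of Theorem \ref{intro1}, the condition on the normalizations serves only to produce the free module $P$, and the condition on the characteristic only to produce the regular subring $D$. We have not been able to remove them.

\begin{question}\label{q1}
Is every complete Gorenstein local ring a doubling of an excellent domain?
\end{question}

Our construction adds many generators to the maximal ideal, which suggests a quantitative question.

\begin{question}
Can the embedding dimension of the ring $R$ in Corollary \ref{fields}(i) be bounded in terms of the embedding dimension of $A$ alone?
\end{question}

\end{document}
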